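# Stopping Light Forever on a Singular Defect

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Goodman, Slusher and Weinstein indicate that a defect in a fiber Bragg grating can capture part of a slow gap soliton that is resonant with a nonlinear defect mode. We prove that, in the same coupled mode equations, capture can be almost complete and permanent, and needs neither slowness nor resonance. We construct static, lossless defects of arbitrarily small length, whose coefficients are unbounded at one point and which have no nonlinear defect modes. Given a compact family of moving gap solitons, stable or not, one such defect traps forever all but $\varepsilon$ of the energy of an open set of pulses within $\varepsilon$ of each soliton. These pulses are adapted to the defect. For solitons of velocity $v$ and detuning $\delta\le3\pi/4$ with $p=\delta\sqrt{1-v^2}/v$ small, no adaptation is needed, and the fraction lost is at most $p^2/10$. Bounded defects of the same length achieve these efficiencies for any prescribed finite time.

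## 1 Introduction

A pulse of light held in one place is the simplest optical memory. Nonlinear fiber Bragg gratings are a natural setting for it, because they carry gap solitons, which travel at any speed below that of light in the bare fiber [1, 2].

Goodman, Slusher and Weinstein [3] asked whether a localized defect can stop such a soliton. Their hypothesis is that a sufficiently slow soliton is captured exactly when the defect has a nonlinear mode of the same frequency and smaller energy. Their simulations support it. They show capture at speeds up to about $0.3$, the highest with the help of a side barrier, and show the captured state continuing to radiate.

Later numerical and perturbative work treats point defects, pairs of defects and optimized apodization [4, 5, 6]. Both the solitons and the defect modes can be unstable [7, 8], and the Hamiltonian is unbounded above and below, so the usual energy arguments do not apply. Related rigorous results concern small modes that are already trapped, for higher-order nonlinearities [9], and fast Schrödinger solitons over finite times [10]. We know of no published proof of permanent capture for the coupled mode equations.

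Here we prove permanent capture for a different kind of defect. A thin front end draws the pulse out of the grating. A chain of ever slower and shorter cells then carries it toward a point that it never reaches.

Stopping a wave by letting its speed vanish is the idea of Mironov's acoustic black hole [11] and of the trapped rainbow [12]. In the latter, backscattering can return the whole wave [13]. Slow light and enhanced nonlinearity in superstructure gratings are also known [14], and finite linear delay lines are analyzed in [15]. We borrow the corrector method from homogenization [16], and the exchange of space and time from control theory [17]. What is new is the control of the full nonlinear problem for infinite time, and the matching of the trap to gap solitons without a stability assumption.

Section 2 sets up the equations, and Section 3 records what we need about the soliton. The cells are built in Section 4 and assembled in Section 5. Section 6 states and proves the two main theorems, and Section 7 discusses their scope. An energy estimate is given in the Appendix.

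## 2 Coupled Mode Equations with a Singular Defect

We use the equations of [3], scaled so that $\kappa_\infty=\Gamma=1$. For $E=(E_+,E_-)$ they are
$$
i\partial_TE+DE+\mathcal N(E)=0,\qquad D=i\sigma_3\partial_Z+V(Z)+\kappa(Z)\sigma_1. \tag{2.1}
$$
Here the $\sigma_j$ are the Pauli matrices and $\mathcal N(E)_\pm=(|E_\pm|^2+2|E_\mp|^2)E_\pm$. The coefficients are real, and $\kappa$ may change sign. The *uniform grating* is $\kappa=1$, $V=0$, and *bare fiber* is $\kappa=V=0$.

We write $\|\cdot\|$ for the $L^2$ norm in $Z$, and call $\|E\|^2$ the energy. In terms of the flux $J(E)=|E_+|^2-|E_-|^2$,
$$
\partial_T|E|^2+\partial_ZJ=0,\qquad \mathcal N=\frac{\partial W}{\partial\bar E},\qquad W=\tfrac14\left(3|E|^4-J^2\right). \tag{2.2}
$$
All our media are uniform on $Z<0$, and the defect is initially dark. Thus the data lie in
$$
\mathcal D=\{E_0\in H^4(\mathbb R):\ E_0=0\text{ on }Z\ge0\},
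$$
which carries the $H^4$ topology.

### 2.1 Regular media

A medium is *regular* if $\kappa$ and $V$ are bounded, piecewise smooth, and constant for large $Z$. The initial value problem is then standard (compare [18]). One integrates along characteristics. Only the coupling term changes $|E_\pm|$ along them, so solutions are global and bounded on bounded time intervals.

Energy estimates for the time derivatives, together with the equation, give
$$
\partial_T^jE\in C([0,\tau];H^1),\qquad 0\le j\le3, \tag{2.3}
$$
with bounds that are uniform on bounded subsets of $\mathcal D$. The solution depends continuously on the data in $C([0,\tau];L^2)$.

Our coefficients will be very large, so we need a stability estimate that does not involve their size. Let $G(Z)$ be a fundamental matrix of $DG=0$.

**Lemma 1.** *In a regular medium, suppose that $|G(Z)G(Z')^{-1}|\le K$ for $|Z-Z'|\le1$. Let $E^a\in C([0,\tau];H^1)\cap C^1([0,\tau];L^2)$ satisfy $|E^a|+|\partial_TE^a|\le K$. Suppose that its residual $\mathcal R=i\partial_TE^a+DE^a+\mathcal N(E^a)$ satisfies $\|\mathcal R\|+\|\partial_T\mathcal R\|\le\eta$. If $\eta\le\eta_0(K,\tau)$, then the solution with $E(0)=E^a(0)$ obeys*
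$$
\|E-E^a\|+\|E-E^a\|_\infty\le C(K,\tau)\,\eta\qquad\text{on }[0,\tau].
$$

*Proof.* Apply variation of constants from $Z'$ to $Z$, and average over $Z'\in[Z,Z+1]$. This gives, for every $w\in H^1$,
$$
\|w\|_\infty\le K(\|w\|+\|Dw\|). \tag{2.4}
$$
Take $w=E-E^a$. While $\|w\|_\infty\le1$, the difference $\mathcal N(E^a+w)-\mathcal N(E^a)$ is $O(|w|)$, and its time derivative is $O(|w|+|w_T|)$. Also $w(0)=0$ and $\|w_T(0)\|\le\eta$.

Since $e^{iTD}$ is unitary, Duhamel's formula and Gronwall's inequality give $\|w\|+\|w_T\|\le C\eta$. The equation then gives $\|Dw\|\le C\eta$, and (2.4) gives $\|w\|_\infty\le C\eta$. For small $\eta$ this closes the argument. ∎

### 2.2 Singular defects

A *singular defect of length $Z_*$* is a medium that is uniform outside $[0,Z_*)$, and is bounded and piecewise smooth on $[0,Z']$ for every $Z'<Z_*$. A *solution* is a function $E\in C([0,\infty);L^2\cap C_b(\mathbb R))$ that satisfies (2.1) in the sense of distributions for $Z\ne Z_*$.

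Such solutions are determined by their data. Indeed, the difference $w$ of two of them satisfies $\partial_T|w|^2+\partial_ZJ(w)=O(|w|^2)$ away from $Z_*$. Integrate over $|Z-Z_*|>\eta$. The boundary terms cancel as $\eta\to0$ by continuity, and Gronwall's inequality applies. The same argument shows that energy is conserved, so the singular point absorbs nothing.

## 3 The Gap Soliton

Let $0<v<1$ and $0<\delta<\pi$, and put
$$
\gamma=(1-v^2)^{-1/2},\qquad r=\sqrt{\frac{1-v}{1+v}},\qquad \theta=\gamma\sin\delta\,(Z-vT),
$$
$$
\psi=-2\arctan\left(\tan\tfrac\delta2\,\tanh\theta\right).
$$
Up to a constant phase, the gap soliton [1, 3] is
$$
S_\pm=\pm r^{\mp1/2}\sqrt{\frac{1-v^2}{3-v^2}}\;\frac{\sin\delta}{\cosh(\theta\mp i\delta/2)}\;\exp\Big(i\gamma\cos\delta\,(vZ-T)-\frac{2iv\psi}{3-v^2}\Big).
$$
Its energy is $Q=4\delta(1-v^2)/(3-v^2)$. Since $d\psi/d\theta=-\sin\delta\,|\cosh(\theta+i\delta/2)|^{-2}$, we have
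$$
\frac{S_-}{S_+}=-re^{i\psi},\qquad J(S)=\frac{Q}{2\delta}\,\partial_T\psi>0. \tag{3.1}
$$
To receive the soliton without disturbing it, a termination must therefore reflect with constant modulus $r$ and a phase that sweeps through $2\delta$. We write $S^X(Z,T)=S(Z,T-X/v)$ for the soliton that starts at $Z=-X$.

Equation (2.1) can also be solved *sideways*, with $Z$ as the evolution variable and a smooth bounded trace $E(Z_0,\cdot)$ as data. The characteristics are the same. Hence the solution exists for all $Z$, and $\max_\pm\sup_T|E_\pm|$ grows at most by the factor $\exp\int|\kappa|$.

**Lemma 2.** *Let $w$ be the difference of two solutions in the uniform grating, both bounded by $B$ on the triangle $\{Z\le0,\ |Z|+|T|\le R\}$. For $-R\le Z\le0$,*
$$
|w_\pm(Z,0)|\le C(B,R)\left(|w_\pm(0,\pm|Z|)|+\|w(0,\cdot)\|_{L^1(-R,R)}\right).
$$

*Proof.* We have $|(\partial_T\pm\partial_Z)w_\pm|\le C|w|$. Gronwall's inequality in $Z$ bounds the integral of $|w|$ over the triangle by $C\|w(0,\cdot)\|_{L^1}$.

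Next integrate $(\partial_T\mp\partial_Z)|w_\mp|$ over the triangle with vertices $(Z,0)$, $(0,Z)$ and $(0,-Z)$. This gives the same bound for the integral of $|w_\mp|$ along the $w_\pm$ characteristic through $(Z,0)$. Gronwall's inequality along that characteristic finishes the proof. ∎

## 4 Slow-Light Cells

Take smooth real $1$-periodic functions $U(s)$ and $b(s)$. Within $[0,1]$, let $U$ be supported in $(0,\frac12)$ with integral $2\pi/3$, and let $b$ be supported in $(\frac12,1)$. A *cell* is an interval $[Z_0,Z_0+L]$ on which
$$
V=h^{-1}U(s),\qquad \kappa=h^{-1}b'(s),\qquad s=\frac{Z-Z_0}{h},\qquad \frac{L}{3h}\in\mathbb N.
$$
The equation $DG=0$ reads $\partial_sG=(iU\sigma_3-b'\sigma_2)G$. Since $U$ and $b$ have disjoint supports,
$$
G(s)=e^{-b(s)\sigma_2}e^{i\alpha(s)\sigma_3},\qquad \alpha(s)=\int_0^sU.
$$
This matrix has period $3$, and $G^*\sigma_3G=\sigma_3$. The substitution $E=GF$ removes the large coefficients from (2.1):
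$$
iG^*G\,\partial_TF+i\sigma_3\partial_ZF+G^*\mathcal N(GF)=0. \tag{4.1}
$$

### 4.1 The averaged cell

We have $J(GF)=J(F)$ and
$$
|GF|^2=\cosh 2b\,|F|^2-2\sinh 2b\;\mathrm{Im}\left(e^{-2i\alpha}\bar F_+F_-\right).
$$
Where $b\neq0$, the angle $\alpha$ takes the values $2\pi/3$, $4\pi/3$ and $2\pi$ in turn. Over these three values, $|GF|^2$ has mean $\cosh 2b\,|F|^2$, and $|GF|^4$ has mean
$$
\cosh^22b\,|F|^4+\tfrac12\sinh^22b\,\left(|F|^4-J^2\right).
$$
By (2.2), the mean of $W(GF)$ is then $(1+\frac32\sinh^22b)W(F)$. Since $G^*\mathcal N(GF)=\partial_{\bar F}W(GF)$, the average of (4.1) over a period is
$$
in\,\partial_TF+i\sigma_3\partial_ZF+g\,\mathcal N(F)=0, \tag{4.2}
$$
where
$$
n=\int_0^1\cosh2b\,ds,\qquad g=\int_0^1\left(1+\tfrac32\sinh^22b\right)ds\ \ge n^2.
$$
The inequality follows from Cauchy–Schwarz. By scaling $b$ we can give $n$ any value in $[1,\infty)$. We call $nL$ the *delay* of the cell.

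The three equally spaced angles have cancelled both the linear and the nonlinear backscattering. In particular (4.2) has the exact one-way solutions
$$
F_-=0,\qquad F_+=f(T-ny)\,e^{igy|f(T-ny)|^2},\qquad y=Z-Z_0. \tag{4.3}
$$
Bare fiber is the case $n=g=1$.

An *averaged medium* is one in which (4.2) replaces (2.1) in some cells, with $F$ continuous at their ends. The existence theory, the bounds (2.3) and sideways solvability hold there by the same arguments, with energy density $n|F|^2$.

### 4.2 Validity of the averaging

**Lemma 3.** *Let a medium contain finitely many cells with the same $h$, and otherwise be regular and independent of $h$. Let $G_h$ equal $G$ in each cell and the identity elsewhere. Let $E$ and $F$ be the true and averaged solutions with the same data in $\mathcal D$. Then, for small $h$,*
$$
\|E-G_hF\|+\|E-G_hF\|_\infty\le Ch\qquad\text{on }[0,\tau],
$$
*uniformly on bounded subsets of $\mathcal D$.*

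*Proof.* In each cell define
$$
\Phi(s,Z,T)=i\sigma_3\int_0^s\Big[i(G^*G-n)\partial_TF+G^*\mathcal N(GF)-g\mathcal N(F)\Big]ds',
$$
where $F=F(Z,T)$ is held fixed in the integral. Put $\Phi=0$ outside the cells. The integrand has mean zero, so $\Phi$ is periodic in $s$ and vanishes at the ends of each cell. It also vanishes at $T=0$, because the cells are dark.

Thus $E^a=G_h(F+h\Phi)$ is continuous and has the right data. Its residual vanishes outside the cells. Inside them, (4.1) and (4.2) give
$$
G^*\mathcal R=h\left(iG^*G\,\partial_T\Phi+i\sigma_3\partial_Z\Phi\right)+G^*\big[\mathcal N(GF+hG\Phi)-\mathcal N(GF)\big],
$$
with $\partial_Z$ taken at fixed $s$. By (2.3), $\|\mathcal R\|+\|\partial_T\mathcal R\|\le Ch$. The constant $K$ of Lemma 1 can be taken independent of $h$, because $G$ is periodic. That lemma gives the result. ∎

## 5 A Defect That Holds Light Forever

A *front end* is a regular medium that is bare fiber beyond some $Z_0\ge0$. For data in $\mathcal D$, its solution $E^0$ has $E^0_-=0$ on $Z\ge Z_0$. The transmitted energy
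$$
M_0(T)=\int_{Z_0}^\infty|E^0|^2dZ=\int_0^T|E^0_+(Z_0,T')|^2dT'
$$
is therefore nondecreasing. We now replace the infinite bare fiber by a short structure that retains this energy.

**Proposition 4.** *Fix a front end, a bounded set $\mathcal B\subset\mathcal D$, numbers $\tau,\eta>0$, and $Z_*>Z_0$. There is a singular defect of length $Z_*$, equal to the front end on $Z<Z_0$, with the following properties.*

1. *Every datum in $\mathcal D$ has a global solution, which vanishes on $Z\ge Z_*$.*
2. *There are points $Z_j\uparrow Z_*$ and times $\tau_j$, with $\tau_0=\tau$, such that for data in $\mathcal B$ and all $j\ge0$,*
$$
\int_{Z_j}^{Z_*}|E(Z,T)|^2dZ\ge M_0(\tau)-\eta\qquad\text{for all }T\ge\tau_j.
$$
3. *There is no nonzero solution $e^{-i\omega T}\phi(Z)$ with $\omega$ real.*

*Proof. Construction.* For $j\ge1$ let $L_j=2^{-j}(Z_*-Z_0)$ and $Z_j=Z_{j-1}+L_j$. Choose the profile of cell $j$, on $[Z_{j-1},Z_j]$, so that its delay $d_j$ is at least $j$. Put
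$$
\tau_j=\tau+d_1+\dots+d_j,\qquad K_j=\sup|G|\text{ in cell }j,\qquad \eta_j=2^{-j}\eta/K_{j+1}.
$$
Note that $K_j\ge1$. These numbers do not depend on the scales $h_j$, which we now choose one at a time.

Let $E^j$ be the solution when the first $j$ cells are present and are followed by bare fiber. Let $F^j$ be the solution when cell $j$ alone is averaged. Then $F^j=E^{j-1}$ on $Z\le Z_{j-1}$. Beyond that point, $F^j$ is the one-way wave (4.3) generated by $f=E^{j-1}_+(Z_{j-1},\cdot)$.

Let $\tilde E^j$ be $F^j$ multiplied by $G$ in cell $j$. By Lemma 3 we can take $h_j$ so small that, on $[0,\tau_{j+1}]$,
$$
\|E^j-\tilde E^j\|+\|E^j-\tilde E^j\|_\infty+\big\||E^j|^2-|\tilde E^j|^2\big\|_{L^1}\le\eta_j. \tag{5.1}
$$
We require this for all data in $\mathcal B$ and all data of $H^4$ norm at most $j$. One more smallness condition on $h_j$ is imposed in the last step.

*Existence.* Fix a datum and a bounded time interval, and let $j$ be large. On this interval $F^{j-1}$ vanishes for $Z\ge Z_{j-1}$, since $d_{j-1}\ge j-1$. By (5.1), $E^{j-1}$ has $L^2$ and $L^\infty$ norms at most $\eta_{j-1}$ there. By (4.3), $\tilde E^j$ has norms at most $K_j\eta_{j-1}$ there.

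Elsewhere $\tilde E^j=E^{j-1}$. Hence $E^j-E^{j-1}=O(2^{-j})$ in $L^2\cap L^\infty$, uniformly on the interval. The limit $E$ is a solution in the sense of Section 2.2, and it vanishes on $Z\ge Z_*$.

*Trapping.* Let $M_j(T)=\int_{Z_j}^\infty|E^j|^2dZ$, which is nondecreasing in $T$. By (4.3), the energy of $F^j$ beyond $Z_j$ at time $\tau_j$ is $M_{j-1}(\tau_{j-1})$. So (5.1) gives $M_j(\tau_j)\ge M_{j-1}(\tau_{j-1})-\eta_j$. For $T\in[\tau_j,\tau_{j+1}]$ it follows that
$$
M_j(T)\ge M_0(\tau)-\sum_{k\le j}\eta_k.
$$
For $k>j$ we have $\tilde E^k=E^{k-1}$ on $Z\le Z_j$. By (5.1), the energies of $E^k$ and $E^{k-1}$ on that half-line at time $T$ differ by at most $\eta_k$. All these solutions have the same total energy. Therefore
$$
\int_{Z_j}^{Z_*}|E(Z,T)|^2dZ\ge M_j(T)-\sum_{k>j}\eta_k\ge M_0(\tau)-\eta.
$$
The intervals $[Z_j,Z_*]$ are nested, so this proves part 2.

*Absence of modes.* In cell $j$, a mode $\phi=GF$ satisfies
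$$
F'=i\sigma_3\left(\omega G^*GF+G^*\mathcal N(GF)\right).
$$
The averaged equation $F'=i\sigma_3(\omega nF+g\mathcal N(F))$ conserves $|F|$. By the averaging theorem for periodic ordinary differential equations, the two solutions differ by $O(h_j)$ across the cell, uniformly for initial values and parameters in compact sets.

Apply this to $F/|F(Z_{j-1})|$, with $\omega$ and $|F(Z_{j-1})|^2$ as parameters. We can then take $h_j$ so small that
$$
|\phi(Z_j)|\ge e^{-2^{-j}}|\phi(Z_{j-1})|,\qquad \int_{Z_{j-1}}^{Z_j}|\phi|^2dZ\ge\tfrac12d_j|\phi(Z_{j-1})|^2
$$
whenever $|\omega|\le j$ and $|\phi(Z_{j-1})|\le j$.

A mode is bounded, so these conditions hold for all large $j$. If $\phi\not\equiv0$ on $Z<Z_*$, then it has no zero there. Hence $|\phi(Z_j)|$ is bounded below, and the energy is infinite. So $\phi=0$ on $Z\le Z_*$, by continuity at $Z_*$. Uniqueness for the differential equation then gives $\phi\equiv0$. ∎

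**Finite storage with bounded coefficients.** Given $\tau'>\tau$, fill $[Z_0,Z_*]$ with a single cell of delay greater than $\tau'$, and resume the uniform grating after it. Up to time $\tau'$ the averaged wave does not reach $Z_*$. By Lemma 3 and energy conservation, for small $h$ and data in $\mathcal B$,
$$
\int_{Z_0}^{Z_*}|E|^2dZ\ge M_0(\tau)-\eta\qquad\text{for }\tau\le T\le\tau'. \tag{5.2}
$$

## 6 A Gap Soliton Incident on the Defect

We say that a singular defect *traps the fraction $\mu$* of a pulse $E_0$ from time $\tau$ if
$$
\int_0^{Z_*}|E(Z,T)|^2dZ\ge\mu\|E_0\|^2\qquad\text{for all }T\ge\tau, \tag{6.1}
$$
and if this energy collects at the singular point:
$$
\liminf_{T\to\infty}\int_{Z'}^{Z_*}|E(Z,T)|^2dZ\ge\mu\|E_0\|^2\qquad\text{for every }Z'<Z_*. \tag{6.2}
$$

**Theorem 1 (every velocity and detuning).** *Let $\mathcal K\subset(0,1)\times(0,\pi)$ be compact, and let $\varepsilon,\ell>0$. For every sufficiently large $X$ there are a time $\tau$ and a singular defect of length $\ell$, without nonlinear defect modes, with the following property. For each $(v,\delta)\in\mathcal K$, there is a nonempty open set of pulses $E_0\in\mathcal D$ such that*
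$$
\|E_0-S^X(\cdot,0)\|<\varepsilon
$$
*and the defect traps the fraction $1-\varepsilon$ of $E_0$ from time $\tau$.*

*If all solitons in $\mathcal K$ have the same velocity, one can also require $\|E_0-S^X(\cdot,0)\|_\infty<\varepsilon$.*

In the second theorem the pulse is prescribed before the defect is chosen. Fix a smooth function $\chi$ equal to $1$ on $Z\le-1$ and to $0$ on $Z\ge0$. It only removes the soliton's far tail, so that the defect starts dark.

**Theorem 2 (the soliton itself).** *There is an absolute constant $p_0>0$ with the following property. Suppose that*
$$
\delta\le\frac{3\pi}{4},\qquad p=\frac{\delta\sqrt{1-v^2}}{v}\le p_0.
$$
*For every sufficiently large $X$ and every $\ell>0$, there is a singular defect of length $\ell$, without nonlinear defect modes, that traps the fraction $1-p^2/10$ of $\chi S^X(\cdot,0)$ from some time $\tau$. It does the same for all nearby pulses in $\mathcal D$.*

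**Corollary (bounded defects).** *In either theorem, for any finite $\tau'>\tau$, there is a bounded piecewise smooth defect in $[0,\ell]$ for which the same pulses satisfy (6.1) on $\tau\le T\le\tau'$.*

For all three statements it suffices to find a front end with $Z_0<\ell$ that transmits strictly more than the stated fraction of finitely many suitable pulses by time $\tau$. Continuous dependence extends this, with a uniform margin, to bounded open neighborhoods. Proposition 4 and (5.2) then apply.

### 6.1 Mirrors and Kerr plates

We use two thin elements. A *mirror* is a short interval on which $V=0$ and $\kappa$ is a rescaled bump with $\int\kappa=\beta$. A *plate* is an averaged cell with $gL=\Lambda$. Since $g\ge n^2$, its length and its delay are at most $\Lambda/n$. Both tend to zero as $n\to\infty$ with $\Lambda$ fixed.

Rescale either element to unit length and solve sideways from right to left, starting from a fixed smooth compactly supported trace. The coefficient of $\partial_T$ is the thickness of the mirror, or the delay of the plate. The solution and its $T$ derivatives are bounded independently of this coefficient. As it tends to zero, the trace on the left therefore converges uniformly to the one given by the pointwise maps
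$$
\text{mirror: }E\mapsto e^{\beta\sigma_2}E,\qquad \text{plate: }E_\pm\mapsto E_\pm\,e^{\mp i\Lambda(|E_\pm|^2+2|E_\mp|^2)}.
$$
Both maps preserve $J$ and commute with constant phases. A plate multiplies the ratio $E_-/E_+$ by $e^{3i\Lambda|E|^2}$.

Let $\Psi$ be a composition of such maps. If a wave $(f(T),0)$ leaves on the right, the limiting trace at $Z=0$ is $e=\Psi(f,0)$. Writing $I=|f|^2$, we have
$$
J(e)=I,\qquad \frac{e_-}{e_+}=\zeta(I),\qquad |e_+|^2=\frac{I}{1-|\zeta(I)|^2} \tag{6.3}
$$
for a smooth function $\zeta$. Where $I>0$, the phase of $e_+$ can be prescribed freely through that of $f$.

By (3.1), the soliton has different ratios at points of equal flux on its rising and falling edges. No function $\zeta(I)$ matches it exactly. If $\zeta$ varies rapidly, however, a very small change of $I$ produces the required ratio.

**Lemma 5.** *Fix finitely many solitons from $\mathcal K$, with traces $u(T)=S^X(0,T)$, and fix $R>1$ and $\eta>0$. There is one composition $\Psi$ such that, for each of these solitons, some $f\in C_c^\infty(0,\infty)$ gives a trace $e=\Psi(f,0)$ with*
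$$
\|e-u\|_{L^1(0,R)}\le\eta,\qquad |e|\le C_{\mathcal K}(|u|+\eta)\quad\text{on }[0,R].
$$
*If the velocities coincide, then also $|e_+-u_+|\le\eta$ on $[1,R]$.*

*Proof.* We choose a smooth $I>0$ on $[0,R]$, uniformly close to $J(u)$, such that $\zeta(I)$ is close to $u_-/u_+$ outside a set of small measure. We give $e_+$ the phase of $u_+$. Finally we cut $f$ off in a very short interval at $T=0$, and also beyond $T=R$.

In both constructions below, $|\zeta|$ stays below $1$ by an amount depending only on $\mathcal K$. The two estimates then follow from (6.3).

*One velocity.* From right to left, use a mirror with $\tanh\beta=r$ and then a plate. This gives
$$
\zeta(I)=ire^{i\lambda I},\qquad \lambda=3\Lambda\cosh2\beta.
$$
Write $u_-/u_+=ire^{i\varphi(T)}$. Let $P$ be smooth and $2\pi$-periodic, with $P(x)=x$ on $[0,2\pi(1-\nu)]$, where $\nu>0$ is small. Put
$$
I=J(u)-\lambda^{-1}P\big(\lambda J(u)-\varphi\big).
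$$
As $\lambda\to\infty$, $I\to J(u)$ uniformly on $[0,R]$. Since $|\zeta|=r$, also $e_+\to u_+$ uniformly, away from the cutoff.

The ratio is exactly $u_-/u_+$ whenever $\lambda J(u)-\varphi$ lies in $[0,2\pi(1-\nu)]$ modulo $2\pi$. The function $J(u)$ has only one critical point, so $\int_0^Re^{ik(\lambda J(u)-\varphi)}dT\to0$ for every integer $k\ne0$. By Weyl's criterion, the measure of the remaining times tends to $\nu R$.

*Several velocities.* From right to left, use a mirror $\beta$, a plate $\Lambda_1$, a mirror $-\beta$ and a plate $\Lambda_2$. Fix $\beta$ with $\tanh2\beta>\max_{\mathcal K}r$. After the first three elements the ratio is
$$
\zeta_1(I)=\frac{i\rho\,(e^{i\lambda I}-1)}{1-\rho^2e^{i\lambda I}},\qquad \rho=\tanh\beta,\qquad \lambda=3\Lambda_1\cosh2\beta.
$$
Its modulus ranges over $[0,\tanh2\beta]$ in each period. The last plate gives
$$
\zeta=\zeta_1e^{3i\Lambda_2N(I)},\qquad N(I)=I\,\frac{1+|\zeta_1|^2}{1-|\zeta_1|^2}.
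$$
The function $N$ is real analytic and nonconstant.

Divide $[0,R]$ into short intervals. On each of them, and for each soliton, sample the pair $(J(u),u_-/u_+)$. This gives finitely many targets.

For large $\Lambda_1$, near each target flux there is a short interval of values of $I$ on which $|\zeta_1|$ is close to the target modulus. For large $\Lambda_2$, the argument of $\zeta$ makes a full turn on each of these intervals. Thus every target is approximated by some $(I,\zeta(I))$. Let $I(T)$ equal that value on nearly all of the corresponding time interval, and interpolate smoothly and monotonically in between. ∎

### 6.2 Proof of Theorem 1

Put $\tau=2X/\min_{\mathcal K}v$ and $R=\tau+2$. As $X\to\infty$, uniformly on $\mathcal K$:

- $S^X(\cdot,0)$ tends to zero in $L^2\cap L^\infty$ on $Z\ge-1$;
- its trace $u$ tends to zero uniformly on $|T|\le1$;
- $\int_0^\tau J(u)\,dT\to Q$.

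Fix $X$ so large that these errors are much smaller than $\varepsilon$. The map $(v,\delta)\mapsto S^X(\cdot,0)$ is continuous into $L^2\cap L^\infty$. It therefore suffices to treat a finite subset of $\mathcal K$, with $\varepsilon/2$ in place of $\varepsilon$.

*The front end.* Apply Lemma 5 with small $\eta$. Realize $\Psi$ by mirrors and plates on an interval $[0,Z_0]$ with $Z_0<\ell$, followed by bare fiber. For each soliton, solve sideways in both directions from the trace $(f,0)$ at $Z_0$.

If the elements are thin enough, the resulting solution $F$ vanishes on $Z\ge0$ for all $T$ below some positive time. Its trace at $Z=0$ is then also uniformly within $\eta$ of $e$.

*The pulse.* For negative times, replace this zero trace by $u$, cut off smoothly within $[-\eta,0)$. The full trace is smooth and vanishes near $T=0$. On $[-R,R]$ it is bounded independently of $\eta$, and it differs from $u$ by $O(\eta)$ in $L^1$ and by $O(\sqrt\eta)$ in $L^2$.

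Continue $F$ sideways from this trace into the triangle of Lemma 2. That lemma gives
$$
\|F(\cdot,0)-S^X(\cdot,0)\|_{L^2(-R,-1)}\le C\sqrt\eta,
$$
with $C$ independent of $\eta$. This is why instability does no harm: $R$ is fixed before $\eta$ is chosen.

In the case of one velocity, the same difference is $O(\eta)$ uniformly on $[-R,-1]$. Indeed, the pointwise terms in Lemma 2 involve only the forward trace at times $T\ge1$ and the backward trace at times $T\le-1$. The first is within $2\eta$ of $u_+$, and the second equals $u_-$.

On $[-1,0]$ the sideways bound gives
$$
|F(Z,0)|\le C_{\mathcal K}\Big(\sup_{|T|\le1}|u|+\eta\Big),
$$
which is small by the choice of $X$ and $\eta$.

Let $E_0$ equal $F(\cdot,0)$ on $Z\ge-R+1$ and $S^X(\cdot,0)$ on $Z\le-R$, joined by a partition of unity. Then $E_0\in\mathcal D$, and it is as close to the soliton as required.

*Transmission.* By finite propagation speed, the averaged solution with data $E_0$ equals $F$ on $Z\ge0$ for $0\le T\le\tau$. Its transmitted energy is
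$$
\int_0^\tau|f|^2dT=\int_0^\tau J(e)\,dT=\int_0^\tau J(u)\,dT+O(\eta).
$$
Both this number and $\|E_0\|^2$ are close to $Q$, so their ratio exceeds $1-\varepsilon/2$. Finally, replace the plates by true cells. By Lemma 3 and energy conservation, the strict inequality persists for small $h$. This is the front end we needed. ∎

### 6.3 Proof of Theorem 2

For small $p$, a constant reflection coefficient is accurate enough. Let $E^b$ solve the uniform equations on $Z<0$, with data $\chi S^X(\cdot,0)$ and the boundary condition
$$
E^b_-(0,T)=-rE^b_+(0,T). \tag{6.4}
$$
The data vanish to infinite order at the boundary, so integration along characteristics gives a global smooth solution. The Appendix shows that, for $p\le p_0$ and large $X$, there is a time $\tau$ at which
$$
\int_{-\infty}^0|E^b|^2dZ\le\frac{p^2Q}{11}. \tag{6.5}
$$

To realize (6.4), place in $[0,d]$ a bump of $V$ with integral $\pi/4$ (and $\kappa=0$), followed by a mirror with $\tanh\beta=r$. Let bare fiber follow. With $G(0)$ the identity, we have $G(d)=e^{-\beta\sigma_2}e^{i\pi\sigma_3/4}$. This matrix maps $(1,-r)$ to a multiple of $(1,0)$.

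Define $E^a=E^b$ on $Z\le0$ and $E^a=G(Z)E^b(0,T)$ on $[0,d]$. On $Z\ge d$, continue it as a one-way wave. The residual and its time derivative are bounded independently of $d$ and supported in $[0,d]$. Lemma 1 therefore applies with $\eta=O(\sqrt d)$.

The total energy tends to $Q$ as $X\to\infty$. By (6.5), for large $X$ and small $d$, this front end transmits more than the fraction $1-p^2/10$ by time $\tau$. ∎

## 7 Summary and Discussion

We have shown that a static, lossless defect of any length can hold, for all time, nearly all the energy of suitable pulses near any moving gap soliton. No restriction on speed or frequency is needed, and no stability is assumed. When $p$ is small, the soliton itself is captured. This includes small detuning at half the speed of light, the experimental regime emphasized in [3].

Our singular defects have no nonlinear modes, so resonance with a mode is not necessary for capture. We have not decided the hypothesis of [3] for a fixed bounded defect in the limit $v\to0$.

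The results have three limitations.

1. The pulses of Theorem 1 carry a fine ripple adapted to the defect. We do not claim that they are close to the soliton in $H^1$, and the open sets may be very small. Capture of the unmodified soliton is proved only in the range of Theorem 2.

2. Infinite storage uses unbounded coefficients. For the concentration (6.2) this is unavoidable. In a bounded defect, the sideways energy estimate bounds $\int_T^{T+1}|E(Z,T')|^2dT'$ by $C\|E_0\|^2$, uniformly for $Z\in[0,\ell]$ and large $T$, which excludes (6.2). We do not settle whether a bounded defect can achieve (6.1) for all time.

3. The scales $h_j$ are not explicit, and the theorems concern the coupled mode model. In a real fiber, the finite index contrast and the optical wavelength would limit the number of cells.

## Appendix: The Loss at a Constant Reflector

We prove (6.5). Shift time so that the soliton is $S$ and the initial time is $T_0=-X/v$. Norms are taken over $Z<0$. Constants $C$ are absolute, and $o(1)$ refers to $X\to\infty$ at fixed $v$ and $\delta$. Assume $p\le1$, and put
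$$
k=\gamma v=\delta/p,\qquad a=k\sin\delta,\qquad \omega=\gamma\cos\delta,\qquad T_1=\frac1{a\sqrt p}.
$$
Let $\hat S=e^{i\omega T}S$. Since $\delta\le3\pi/4$, the formulas of Section 3 give
$$
|S|^2\le C\delta^2\le Cpa,\qquad |\partial_T\hat S_\pm|\le Ca|S_\pm|,\qquad |\partial_T\psi|\le Ca\delta,
$$
$$
J(S)(0,T)\le CQa\,e^{-2a|T|},\qquad kQ\le Ca.
$$

Set $w=e^{i\omega T}(E^b-S)$. We work on the largest interval $[T_0,T']\subset[T_0,T_1]$ on which $\|w\|_\infty^2\le pa$. There, $\mathcal N(\hat S+w)-\mathcal N(\hat S)$ is bounded by $Cpa|w|$, and its time derivative by $Cpa(|w_T|+a|w|)$.

*Energy estimates.* By (3.1) and (6.4), at $Z=0$ we have
$$
w_-=-rw_++m,\qquad m=r(e^{i\psi}-1)\hat S_+.
$$
Maximizing over $w_+$, and using $r^2/(1-r^2)^2=1/(4k^2)$, gives
$$
|w_-|^2-|w_+|^2\le\frac{|m|^2}{1-r^2}\le\frac{\psi^2J(S)}{4k^2}=:B(T).
$$
Consequently
$$
\frac{d}{dT}\|w\|^2\le Cpa\|w\|^2+B(T). \tag{A.1}
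$$
We have $B\le Cp^2Qa\,e^{-2a|T|}$, and by (3.1),
$$
\int_{-\infty}^\infty B\,dT=\frac{Q}{8k^2\delta}\int_{-\delta}^{\delta}\psi^2d\psi=\frac{p^2Q}{12}. \tag{A.2}
$$

The same calculation applies to $w_T$, since $|m_T|\le Cra\delta|S_+|$. Thus $Y=\|w\|^2+a^{-2}\|w_T\|^2$ satisfies
$$
Y'\le CpaY+Cp^2Qa\,e^{-2a|T|}.
$$
The initial value $Y(T_0)$ comes only from the cutoff. It is $O(e^{-2a|T_0|})$, with a constant independent of $X$. For small $p$, Gronwall's inequality gives $Y\le Cp^2Q+o(1)$ on $[T_0,T']$.

*The uniform bound.* Write the equation as
$$
w_Z=Aw+y,\qquad A=i\sigma_3(\omega+\sigma_1),\qquad \|y\|\le Ca\sqrt Y.
$$
Here $|A|\le2+k$ and $A^2=1-\omega^2$. We have $\delta\le5v$: this follows from $\delta\le3\pi/4$ if $v\ge\frac12$, and from $p\le1$ otherwise. Hence
$$
|1-\omega^2|=\gamma^2|v^2-\sin^2\delta|\le25k^2.
$$
The function $q=Aw$ satisfies both $q=w_Z-y$ and $q_Z=(1-\omega^2)w+Ay$. Comparing $q(Z)$ with its mean over $[Z-1/k,Z]$ gives
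$$
\|q\|\le2k\|w\|+\|y\|+k^{-1}\|q_Z\|\le Ck\|w\|+C(1+k^{-1})\|y\|.
$$
Since $a(1+k^{-1})\le k+\delta\le2k$, we obtain $\|w_Z\|\le Ck\sqrt Y$. Therefore
$$
\|w\|_\infty^2\le2\|w\|\,\|w_Z\|\le CkY\le Cp^2a+o(1).
$$
For small $p$ and large $X$ this is less than $pa/2$. Hence $T'=T_1$.

*Conclusion.* From (A.1), (A.2) and the pointwise bound on $B$,
$$
\|w(T_1)\|^2\le e^{C\sqrt p}\int_{-\infty}^\infty e^{Cpa|T|}B\,dT+o(1)\le(1+C\sqrt p)\frac{p^2Q}{12}+o(1).
$$
The soliton's own remaining energy is
$$
\|S(T_1)\|^2=\int_{T_1}^\infty J(S)(0,T)\,dT\le CQe^{-2/\sqrt p}.
$$
The triangle inequality now gives (6.5) for $p\le p_0$ and large $X$, with $\tau=T_1-T_0$. ∎

## References

1. A. B. Aceves and S. Wabnitz, *Self-induced transparency solitons in nonlinear refractive periodic media*, Phys. Lett. A **141** (1989), 37–42.
2. D. N. Christodoulides and R. I. Joseph, *Slow Bragg solitons in nonlinear periodic structures*, Phys. Rev. Lett. **62** (1989), 1746–1749.
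3. R. H. Goodman, R. E. Slusher and M. I. Weinstein, *Stopping light on a defect*, J. Opt. Soc. Am. B **19** (2002), 1635–1652; arXiv:nlin/0110020.
4. W. C. K. Mak, B. A. Malomed and P. L. Chu, *Interaction of a soliton with a local defect in a fiber Bragg grating*, arXiv:nlin/0212031.
5. P. Y. P. Chen, B. A. Malomed and P. L. Chu, *Trapping Bragg solitons by a pair of defects*, Phys. Rev. E **71** (2005), 066601.
6. J. Adriazola and R. H. Goodman, *Apodizer design to efficiently couple light into a fiber Bragg grating*, arXiv:2206.02933.
7. I. V. Barashenkov, D. E. Pelinovsky and E. V. Zemlyanaya, *Vibrations and oscillatory instabilities of gap solitons*, Phys. Rev. Lett. **80** (1998), 5117–5120.
8. R. H. Goodman and M. I. Weinstein, *Stability and instability of nonlinear defect states in the coupled mode equations: analytical and numerical study*, arXiv:0708.1157.
9. D. E. Pelinovsky and A. Stefanov, *Asymptotic stability of small gap solitons in nonlinear Dirac equations*, J. Math. Phys. **53** (2012), 073705.
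10. K. Datchev and J. Holmer, *Fast soliton scattering by attractive delta impurities*, Comm. Partial Differential Equations **34** (2009), 1074–1113.
11. M. A. Mironov, *Propagation of a flexural wave in a plate whose thickness decreases smoothly to zero in a finite interval*, Sov. Phys. Acoust. **34** (1988), 318–319.
12. K. L. Tsakmakidis, A. D. Boardman and O. Hess, *"Trapped rainbow" storage of light in metamaterials*, Nature **450** (2007), 397–401.
13. S. He, Y. He and Y. Jin, *Revealing the truth about "trapped rainbow" storage of light in metamaterials*, Sci. Rep. **2** (2012), 583.
14. J. B. Khurgin, *Light slowing down in Moiré fiber gratings and its implications for nonlinear optics*, Phys. Rev. A **62** (2000), 013821.
15. S. Molchanov and B. Vainberg, *Slowing down and reflection of waves in truncated periodic media*, arXiv:math/0503075.
16. A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
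17. T.-T. Li and B.-P. Rao, *Exact boundary controllability for quasi-linear hyperbolic systems*, SIAM J. Control Optim. **41** (2003), 1748–1755.
18. R. H. Goodman, M. I. Weinstein and P. J. Holmes, *Nonlinear propagation of light in one-dimensional periodic structures*, J. Nonlinear Sci. **11** (2001), 123–168.
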